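# A short proof of Hattori's theorem on special Lagrangians in hyper-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hattori constructed compact special Lagrangian submanifolds of hyper-Kähler manifolds that are not holomorphic Lagrangian for any hyper-Kähler rotation. His proof rests on Joyce's desingularization theorem. We give a short proof of the full statement that quotes no gluing theorem. The singular configuration is read off from a regular polygon. It is smoothed by a direct iteration, whose only global estimate is that the Hodge projections do not increase the $L^2$ norm.

## 1. Introduction

Let $(M,g,J,\omega,\Omega)$ be a Calabi–Yau manifold of complex dimension $m$, not necessarily compact, with $|\Omega|=1$ on unitary frames. A real $m$-dimensional submanifold is *special Lagrangian* if $\omega$ and $\operatorname{Im}\Omega$ vanish on it. Then $\operatorname{Re}\Omega$ restricts to its volume form and orients it.

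Let $(M^{4n},g,I_1,I_2,I_3)$ be hyper-Kähler. For $v\in\mathbb R^3$ put $I_v=\sum v_aI_a$ and $\omega_v=g(I_v\cdot,\cdot)$. We regard $M$ as Calabi–Yau, with $J=I_1$, $\omega=\omega_1$ and $\Omega=(\omega_2+i\omega_3)^n/n!$. For a unit vector $v$, a $2n$-dimensional submanifold is *$v$-holomorphic Lagrangian* if $\omega_w$ vanishes on it for all $w\perp v$. Such a submanifold is $I_v$-complex, hence Kähler. Put
$$v_k=\big(0,\cos(k\pi/n),\sin(k\pi/n)\big).$$

**Theorem A** (Hattori [5, Theorem 1.1]). *For every $n\ge2$ there is a complete toric hyper-Kähler manifold $M^{4n}$ with smooth compact embedded special Lagrangian submanifolds $L_1,\dots,L_{2n}$ and $\tilde L_t$, $0<t<\delta$, such that:*

1. *$L_k$ is $v_k$-holomorphic Lagrangian;*
2. *$\tilde L_t\to\sum_kL_k$ as currents when $t\to0$;*
3. *$\tilde L_t$ is diffeomorphic to $2n(\mathbb P^1)^n\,\#\,(S^1\times S^{2n-1})$;*
4. *$\tilde L_t$ is not $v$-holomorphic Lagrangian for any $v$.*

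We deduce this from the following statement, which we also prove.

**Theorem B.** *Let $M$ be Calabi–Yau of complex dimension $m\ge3$. Let $L_k$, $k\in\mathbb Z/\ell$, $\ell\ge4$, be compact connected embedded special Lagrangians. Suppose that non-consecutive $L_k$ are disjoint, and that*
$$L_k\cap L_{k+1}=\{p_k\},\qquad T_{p_k}L_{k+1}=e^{i\pi/m}\,T_{p_k}L_k,$$
*where $i$ acts as $J$. Then for all small $t>0$ there is a smooth compact embedded special Lagrangian*
$$\tilde L_t\cong L_1\#\cdots\#L_\ell\#(S^1\times S^{m-1}),$$
*and $\tilde L_t\to\sum_kL_k$ as currents.*

### Previous work

Hattori's is the only proof of Theorem A that I know. He builds a cycle of holomorphic Lagrangians from polytopes, separates them by trigonometric inequalities, and computes their characteristic angles by representation theory and a local analysis of the metric. He then applies Joyce's theorem [9, Theorem 9.7], of which Theorem B is essentially a special case. The proof of Joyce's theorem [8] uses Lagrangian neighbourhoods adapted to cones, uniform Sobolev inequalities, and an approximate kernel that accounts for small eigenvalues of the Laplacian.

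The gluing theorems of Butscher [2], Y.-I. Lee [12] and D. A. Lee [11] do not apply here. They need, respectively, a boundary, a connected immersed submanifold, and a deformation of the ambient structure. Imagi [6] has extended Joyce's results, but for several components he still invokes Joyce's perturbation theorem.

### What is new

Both halves of the proof are simplified.

* **The configuration (§2).** We use the sides of a regular $2n$-gon and the chords that span three sides. There are no parameters to tune. Disjointness is a parity check, and the angles come from one quaternion identity.
* **The gluing (§3).** We solve McLean's first-order system [13], and estimate a *primitive* of each error term. Hodge projection then inverts the linearization, with a logarithmic loss, while the error is a positive power of $t$. We need no Darboux chart, Lagrangian neighbourhood, Sobolev inequality, eigenvalue bound or approximate kernel.

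The analysis uses only the Hodge decomposition on a compact manifold, interior Schauder estimates and elliptic regularity [14].

From Hattori I keep three ideas: a cycle of products of spheres, the use of different factors to separate the even and odd members, and the observation that $b_1=1$ gives assertion 4. The neck is that of Harvey and Lawson [4], the equal-angle case of Lawlor's [10]. The combination of an $L^2$ bound on a primitive with local elliptic estimates is modelled on Joyce's construction of $G_2$-metrics [7, Chapter 11].

## 2. Proof of Theorem A from Theorem B

Identify $\mathbb R^3$ with $\operatorname{Im}\mathbb H=\mathbb Ri\oplus\mathbb Cj$, so that $v_k=e^{ik\pi/n}j$. The points
$$c_a=-i\,e^{ia\pi/n}j,\qquad a\in(\mathbb Z+\tfrac12)/2n\mathbb Z,$$
are the vertices of a regular $2n$-gon. For $k\in\mathbb Z$,
$$c_{k+a}-c_{k-a}=2\sin(a\pi/n)\,v_k.\tag{1}$$

**The ambient space.** Let $X$ be the Gibbons–Hawking space with these centres [3, 1]. It is the hyper-Kähler quotient
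$$X=\{(q_a)\in\mathbb H^{2n}:\ c_a+q_ai\bar q_a\text{ is independent of }a\}/K,$$
where $K=\{(\tau_a)\in U(1)^{2n}:\prod\tau_a=1\}$ acts on the right and $I_v$ is left multiplication by $v$. At most one $q_a$ vanishes, so $K$ acts freely and $X$ is a smooth complete hyper-Kähler 4-manifold.

The common value $\mu=c_a+q_ai\bar q_a$ is, up to a constant factor, the moment map of the remaining circle action. It is a circle bundle away from the vertices, and has a single point over each $c_a$. Near that point we can use $K$ to make the other coordinates smooth functions of $\mu$. So $q=q_a$ is a chart there, with $\mu=c_a+qi\bar q$. At $q=0$ we have $d\mu=0$, so the tangent space is the $a$-th factor $\mathbb H$ with its standard structure.

**Spheres over chords.** For a unit vector $v$, the set $P_v=\{q:qi\bar q\in\mathbb R_{\ge0}v\}$ is a real 2-plane, the cone over a Hopf circle. Since $e^{i\phi}v_ke^{-i\phi}=e^{2i\phi}v_k$,
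$$P_{\pm v_{k+1}}=e^{i\pi/2n}P_{\pm v_k}.\tag{2}$$

If a chord of the polygon leaves $c_a$ in direction $v$, then its preimage $S$ under $\mu$ equals $P_v$ in the chart $q$. Hence $S$ is a smooth 2-sphere. It is $v$-holomorphic Lagrangian: the generator $Z$ of the circle action is tangent to $S$, and for $w\perp v$ the form $\iota_Z\omega_w$ is a multiple of $d\langle\mu,w\rangle$, which vanishes on $S$.

**The cycle.** For $k\in\mathbb Z/2n$ put
$$A_k=\mu^{-1}[c_{k-1/2},c_{k+1/2}],\qquad B_k=\mu^{-1}[c_{k-3/2},c_{k+3/2}].$$
By (1), and since $n\ge2$, both chords point in the direction $v_k$. In $M=X^n$ define
$$L_k=\begin{cases}A_k\times B_k^{\,n-1},&k\text{ even},\\ B_k\times A_k^{\,n-1},&k\text{ odd}.\end{cases}$$
Then $L_k\cong(\mathbb P^1)^n$ is $v_k$-holomorphic Lagrangian. On it $\omega_1=0$ and $\Omega=(-1)^k\omega_{v_k}^n/n!$, so it is special Lagrangian.

A side of the polygon meets a chord only if they share an endpoint. So $A_k$ meets $A_l$ only if $k-l\equiv0,\pm1$, and it meets $B_l$ only if $k-l\equiv\pm1,\pm2$. Now $L_k$ has a factor $A_k$. The corresponding factor of $L_l$ is $A_l$ if $k-l$ is even and $B_l$ if $k-l$ is odd. Hence non-consecutive $L_k$ are disjoint.

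In each factor, $L_k$ and $L_{k+1}$ give one of two pairs:

* $A_k$ and $B_{k+1}$, whose chords leave $c_{k-1/2}$ in the directions $v_k$ and $v_{k+1}$;
* $B_k$ and $A_{k+1}$, whose chords leave $c_{k+3/2}$ in the directions $-v_k$ and $-v_{k+1}$.

So $L_k\cap L_{k+1}$ is a single point, and (2) gives $TL_{k+1}=e^{i\pi/2n}TL_k$ there.

Theorem B, with $m=\ell=2n$, now gives assertions 2 and 3. The orientations of the summands do not matter, because $(\mathbb P^1)^n$ has an orientation-reversing diffeomorphism. Finally $b_1(\tilde L_t)=1$, whereas a compact Kähler manifold has even $b_1$. This gives assertion 4. ∎

## 3. Proof of Theorem B

Throughout, $t>0$ is small and $C$ denotes constants independent of $t$. Write
$$\Psi=(-\omega,\operatorname{Im}\Omega).$$
We seek a submanifold on which this pair of closed forms vanishes.

### Step 1. The necks

An oriented orthonormal basis of $T_{p_k}L_k$ identifies $T_{p_k}M$ with $\mathbb C^m$, carrying its standard forms $\omega_0,\Omega_0,\Psi_0$. Local defining functions of the transverse submanifolds $L_k$ and $L_{k+1}$ together form a chart in which both are linear. After a linear change we obtain smooth coordinates $z\in\mathbb C^m$, centred at $p_k$, in which
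$$L_k=\mathbb R^m,\qquad L_{k+1}=e^{i\pi/m}\mathbb R^m,$$
and $g,J,\Omega$ are standard at $z=0$. Rescaling $g$, $\Omega$ and $z$ by constants, we may assume that these charts are disjoint balls $|z|<5$, each meeting only two of the $L_k$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and has support in $(-2,2)$. In each ball replace the two planes by
$$\{\zeta(s)x:\ s\in\mathbb R,\ x\in S^{m-1}\subset\mathbb R^m\},\qquad \zeta(s)=\big(s+it^m\chi(s)\big)^{1/m},$$
where $0\le\arg\zeta\le\pi/m$. This agrees with $L_k$ for $s\ge2$ and with $L_{k+1}$ for $s\le-2$. Call the part $|s|\le2$ the *neck*. The result is a compact connected embedded submanifold $N_t$. We identify the different $N_t$ using the coordinates $(s,x)$.

The tangent space of the neck is spanned by $\zeta'x$ and the vectors $\zeta e$ with $e\in\mathbb R^m$, $e\perp x$. So, if $\sigma$ is the volume form of $S^{m-1}$, on the neck we have
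$$\omega_0=0,\qquad \Omega_0=\zeta^{m-1}\zeta'\,ds\wedge\sigma=\tfrac1m\big(1+it^m\chi'(s)\big)\,ds\wedge\sigma.\tag{3}$$

On each of the two planes, $\operatorname{Re}\Omega$ and $\operatorname{Re}\Omega_0$ define the same orientation. Thus $ds\wedge\sigma$ extends the orientations of the $L_k$ over the necks. All the necks but one form the connected sum of the $L_k$, and the last adds an orientable handle. Hence
$$N_t\cong L_1\#\cdots\#L_\ell\#(S^1\times S^{m-1}).$$

### Step 2. Scale and norms

Let $r=\min(|z|,2)$ in the balls and $r=2$ elsewhere. Then $r\ge t$ on $N_t$. On the necks $r^m\ge|s|$, and by (3) the volume form is at most $C\,ds\wedge\sigma$. Therefore
$$\int_{N_t}r^{-m}\le C|\log t|.\tag{4}$$

We claim that the geometry is *uniformly bounded at scale $r$*. Let $y\in N_t$ have $\rho=r(y)<2$, and put $z=\rho\hat z$ and $b=(t/\rho)^m$. On the annulus $\frac12\le|\hat z|\le2$, the submanifold $N_t$ becomes
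$$\big\{\big(\hat s+ib\,\chi(\rho^m\hat s)\big)^{1/m}x:\ \hat s\in\mathbb R,\ x\in S^{m-1}\big\}.\tag{5}$$
The coefficients of $\rho^{-2}g$, $J$, $\rho^{-m}\Omega$ in the coordinates $\hat z$ are those of $g,J,\Omega$ evaluated at $\rho\hat z$. All these data depend smoothly on $(b,\rho)$ in the *compact* set $[0,1]\times[0,2]$. For $b=0$, (5) is the pair of planes. Near points with $r=2$, nothing depends on $t$.

Consequently, after rescaling lengths by $1/r(y)$, a ball of fixed size about any $y\in N_t$ has coordinates in which $N_t$ is a coordinate plane and $g,g^{-1},J,\Omega$ are bounded with all derivatives, uniformly in $y$ and $t$. On this ball $r$ is comparable to $r(y)$.

Fix a small $\varepsilon>0$, and let $D_y\subset N_t$ be the ball of radius $\varepsilon r(y)$ about $y$. For a form, or pair of forms, $\alpha$ on $N_t$, define the scaled Hölder norm
$$|\alpha|_k(y)=\sum_{j\le k}r(y)^j\sup_{D_y}|\nabla^j\alpha|+r(y)^{k+1/2}\,[\nabla^k\alpha]_{C^{1/2}(D_y)}.$$
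With the weight $W=t^{-1}(r/t)^{m/2}$, put
$$\|u\|=\sup_{N_t}W|u|_1,\qquad \|\alpha\|'=\sup_{N_t}W\big(|\alpha|_0+r|d\alpha|_0\big).$$
Here $u$ is a 1-form, and $\alpha=(\alpha_1,\alpha_2)$ consists of a 1-form and an $(m-1)$-form. Since $r\ge t$,
$$|u|_1\le t\|u\|\le r\|u\|.\tag{6}$$

### Step 3. The error has a small primitive

This is the step that needs the $L_k$ to form a cycle.

**Lemma 1.** *There is a smooth pair $\beta$ on $N_t$ with $\Psi|_{N_t}=d\beta$ and $|\beta|_2\le Cr^2(t/r)^m$.*

*Proof.* Off the necks $\Psi|_{N_t}=0$. In each ball we split $\Psi=(\Psi-\Psi_0)+\Psi_0$.

The closed pair $\Psi-\Psi_0$ vanishes at the origin and restricts to zero on both planes. Let $\gamma$ be its radial primitive, given by the Poincaré lemma. Then $\gamma=O(|z|^2)$. Also $\gamma$ restricts to zero on both planes, because they are invariant under dilation. So $\gamma|_{N_t}$ is supported in the necks and extends by zero.

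On the annulus of Step 2, the coefficients $\gamma(\rho\hat z)$ are $O(\rho^2)$ with all derivatives. For small $b$, the submanifold (5) is within $O(b)$ of the planes, with all derivatives. Hence
$$\big|\gamma|_{N_t}\big|_2\le C\rho^2b=Cr^2(t/r)^m.$$
For $b$ bounded away from $0$ this bound is immediate.

By (3), $\Psi_0$ restricts on the necks to $(0,t^m\eta)$, where $\eta=\frac1m\chi'(s)\,ds\wedge\sigma$. Extend $\eta$ by zero to $N_t$. Deleting the sets $|s|\le\frac12$ cuts $N_t$ into connected pieces $U_k$, one for each $L_k$, and $\eta$ has compact support in their union. The piece $U_k$ contains the positive end of the neck at $p_k$, where $\int\chi'\,ds=-1$. It also contains the negative end of the neck at $p_{k-1}$, where $\int\chi'\,ds=1$. So $\int_{U_k}\eta=0$.

It follows that $\eta=d\nu$, with $\nu$ compactly supported in $\bigcup U_k$ and independent of $t$. On its support the metrics of $N_t$ converge smoothly as $t\to0$, so $|\nu|_2\le C$. Take $\beta=\gamma|_{N_t}+(0,t^m\nu)$. ∎

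Since $m\ge3$ and $t\le r\le2$, the lemma gives
$$\|\beta\|'\le C\sup r\,(t/r)^{m/2-1}\le Ct^{1/2},\qquad \big|\Psi|_{N_t}\big|_1\le Ct.\tag{7}$$

Write $\operatorname{Re}\Omega|_{N_t}=h\,\mathrm{vol}$. For an orthonormal frame $(e_a)$ of $N_t$, the Gram determinant formula reads
$$|\Omega(e_1,\dots,e_m)|^2=\det\big(\delta_{ab}+i\,\omega(e_a,e_b)\big).$$
With (7) this gives $|h^2-1|_1\le Ct$. As $N_t$ is connected and $h=1$ off the necks,
$$|h-1|_1\le Ct.\tag{8}$$

### Step 4. The linear problem

For a 1-form $u$ on $N_t$, put $\Lambda u=(u,*u)$.

**Lemma 2.** *There is a linear map $G$ from smooth pairs to smooth 1-forms such that*
$$d\Lambda G\alpha=d\alpha,\qquad \|G\alpha\|\le C|\log t|^{1/2}\|\alpha\|'.$$

*Proof.* Use the Hodge decomposition on $N_t$. Let $u=G\alpha$ be the coexact part of $\alpha_1$ plus the exact part of $*^{-1}\alpha_2$. Then $du=d\alpha_1$ and $d{*u}=d\alpha_2$. The decomposition is orthogonal, so by (4)
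$$\|u\|_{L^2}\le\|\alpha\|_{L^2}\le Ct^{1+m/2}|\log t|^{1/2}\|\alpha\|'.$$

Apply the interior Schauder estimate for $d+d^*$ on the doubled ball $2D_y$, rescaled to unit size. By Step 2 its constant is uniform, so
$$|u|_1(y)\le C\Big(\sup_{2D_y}r|d\alpha|_0+r(y)^{-m/2}\|u\|_{L^2}\Big).$$
Multiply by $W(y)=t^{-1-m/2}r(y)^{m/2}$ and take the supremum over $y$. ∎

### Step 5. The iteration

Identify 1-forms on $N_t$ with tangent vector fields, and put
$$f_u(y)=\exp_y\big(Ju(y)\big).$$
Let $E(\lambda,y)=f_{\lambda u}(y)$. As $\Psi$ is closed, the homotopy formula gives
$$f_u^*\Psi=\Psi|_{N_t}+dH(u),\qquad H(u)=\int_0^1\iota_{\partial_\lambda}E^*\Psi\,d\lambda.\tag{9}$$
Since $\iota_{Ju}\omega=-g(u,\cdot)$ and $\iota_{Ju}\Omega=i\,\iota_u\Omega$, the linear part of $H(u)$ is
$$(\iota_{Ju}\Psi)|_{N_t}=(u,\,h{*u}).$$

Let $Q(u)=H(u)-(u,h{*u})$. The value of $Q(u)$ at $y$ is a smooth function of $y$, $u(y)$ and $\nabla u(y)$. By (9) the same is true of $dQ(u)$, so no second derivatives occur. Both functions vanish to second order at $(u,\nabla u)=0$.

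The construction is natural under constant rescaling of the metric. So by Step 2 these functions have uniformly bounded derivatives at unit scale, where $u$ has size $|u|_1/r$. Taylor's theorem gives
$$|Q(u)-Q(u')|_0+r\,|dQ(u)-dQ(u')|_0\le C\,\frac{|u|_1+|u'|_1}{r}\,|u-u'|_1$$
whenever $|u|_1/r$ and $|u'|_1/r$ are below a fixed small constant.

Put $R(u)=H(u)-\Lambda u=\big(0,(h-1){*u}\big)+Q(u)$. By (6) and (8),
$$\|R(u)-R(u')\|'\le Ct^{1/4}\|u-u'\|\qquad\text{if }\|u\|,\|u'\|\le t^{1/4}.\tag{10}$$

Define $T(u)=-G\big(\beta+R(u)\big)$. By (9) and the two lemmas,
$$f_u^*\Psi=d\big(\beta+\Lambda u+R(u)\big)=d\Lambda\big(u-T(u)\big).\tag{11}$$
By (7), (10) and Lemma 2, for small $t$ and $\|u\|,\|u'\|\le t^{1/4}$,
$$\|T(0)\|\le Ct^{1/2}|\log t|^{1/2}\le\tfrac12t^{1/4},$$
$$\|T(u)-T(u')\|\le Ct^{1/4}|\log t|^{1/2}\|u-u'\|\le\tfrac12\|u-u'\|.$$
So the smooth forms $T^j(0)$ converge in $C^{1,1/2}$ to a form $u$ with $\|u\|\le t^{1/4}$. Passing to the limit in (11) gives $f_u^*\Psi=0$.

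### Step 6. Conclusion

By (6), $|u|_1\le t^{1/4}r$. So on each $D_y$, rescaled to unit size, $f_u$ is within $O(t^{1/4})$ of the inclusion in $C^1$.

*Smoothness.* The equation $f_u^*\Psi=0$ is a smooth first-order system. The symbol of its linearization at $u$ is close to the symbol of $(d,d*)$, which is injective. By elliptic regularity, the $C^{1,1/2}$ solution $u$ is smooth.

*Embeddedness.* By the $C^1$ bound, $f_u$ is an injective immersion on each $D_y$. If $f_u(y)=f_u(y')$, then by (6) the distance in $M$ from $y$ to $y'$ is at most $2t^{5/4}\le2t^{1/4}r(y)$. By Step 2 this forces $y'\in D_y$, so $y'=y$. Thus $\tilde L_t=f_u(N_t)$ is an embedded special Lagrangian diffeomorphic to $N_t$. By (8) and the $C^1$ bound, $f_u^*\operatorname{Re}\Omega>0$, so $f_u$ preserves orientation.

*Convergence.* Fix a small $\kappa>0$. The parts $|s|\le\kappa$ of the necks have volume at most $C\kappa$, and so do their images under $f_u$. On the rest of $N_t$, the maps $f_u$ converge in $C^1$, as $t\to0$, to an oriented parametrization of $\bigcup L_k$ minus discs of total volume at most $C\kappa$. So every test $m$-form $\varphi$ satisfies
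$$\limsup_{t\to0}\Big|\int_{\tilde L_t}\varphi-\sum_k\int_{L_k}\varphi\Big|\le C\kappa\sup|\varphi|.$$
Letting $\kappa\to0$ proves Theorem B, and with it Theorem A. ∎

## 4. Two remarks

Neither remark is needed for Theorem A.

**Dependence on $t$.** View $u\mapsto f_u^*\Psi$ as a map from 1-forms orthogonal to the harmonic forms to exact pairs. By (11), our solution is its only zero in the ball $\|u\|\le t^{1/4}$, and its derivative there is invertible. The data are smooth in $t>0$. So, by the implicit function theorem and elliptic regularity, the $\tilde L_t$ form a smooth family.

**Hattori's polytope criterion.** Theorem B also gives [5, Theorem 6.3], which concerns cycles of polytopes "intersecting standardly with angle $\pi/n$" in a toric hyper-Kähler manifold. The common vertex of two such polytopes is the image of a fixed point of the torus. As in §2, the $n$ quaternionic coordinates that vanish there form a chart, in which the moment map is $(q_ai\bar q_a)_a$ plus a constant. Left multiplication by $e^{i\pi/2n}$ rotates the germ of one polytope onto the germ of the next, which gives the hypothesis on tangent spaces. We do not treat intersections with unequal angles, which Joyce's theorem allows but which occur in none of Hattori's examples.

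## References

1. R. Bielawski and A. Dancer, *The geometry and topology of toric hyperkähler manifolds*, Comm. Anal. Geom. 8 (2000).
2. A. Butscher, *Regularizing a singular special Lagrangian variety*, arXiv:math/0110053.
3. G. W. Gibbons and S. W. Hawking, *Gravitational multi-instantons*, Phys. Lett. B 78 (1978).
4. R. Harvey and H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982).
5. K. Hattori, *New examples of compact special Lagrangian submanifolds embedded in hyper-Kähler manifolds*, arXiv:1410.3271. Numbering follows the version of October 2014.
6. Y. Imagi, *Remarks on the gluing theorems for compact special Lagrangian submanifolds with isolated conical singularities*, arXiv:2503.08150.
7. D. Joyce, *Compact Manifolds with Special Holonomy*, Oxford University Press, 2000.
8. D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities. III. Desingularization, the unobstructed case*, Ann. Global Anal. Geom. 26 (2004).
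9. D. Joyce, *Special Lagrangian submanifolds with isolated conical singularities. V. Survey and applications*, J. Differential Geom. 63 (2003), 279–347.
10. G. Lawlor, *The angle criterion*, Invent. Math. 95 (1989).
11. D. A. Lee, *Connected sums of special Lagrangian submanifolds*, arXiv:math/0303224.
12. Y.-I. Lee, *Embedded special Lagrangian submanifolds in Calabi–Yau manifolds*, Comm. Anal. Geom. 11 (2003).
13. R. C. McLean, *Deformations of calibrated submanifolds*, Comm. Anal. Geom. 6 (1998).
14. C. B. Morrey, *Multiple Integrals in the Calculus of Variations*, Springer, 1966, Chapters 6–7.
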